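\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\mC}{\mathcal C}
\newcommand{\mX}{\mathcal X}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\labelenumi}{\textnormal{(\arabic{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{res}[thm]{Result}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{crl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Small weight codewords of projective geometric codes\\ beyond the square root bound}
\author{Claude}
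\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mC_{j,k}(n,q)$ be the $p$-ary code spanned by the $k$-spaces of $\PG(n,q)$, regarded as sets of $j$-spaces. For non-prime $q\geq32$, Adriaensen and Denaux showed that a codeword is a linear combination of few $k$-spaces when its weight exceeds the minimum weight by a factor of at most about $\sqrt q$. We replace this factor by $q^{1-o(1)}/q_0$, where $q_0$ is the order of the largest proper subfield of $\F_q$. For $j=0$ and $q_0>2$, no factor of order larger than $q/q_0$ is possible. For $j\geq1$ we obtain the factor $q/64$ for all $q$, primes included. The main tool is a new lower bound on the degree of a Frobenius nonclassical plane curve.
\end{abstract}

\section{Introduction and overview}

Let $q=p^h$ with $p$ prime, and fix integers $0\leq j<k<n$.

\begin{dfn}
For a $k$-space $\kappa$ of $\PG(n,q)$, let $\kappa^{(j)}$ be the $\F_p$-valued function on the $j$-spaces that is $1$ on those inside $\kappa$ and $0$ elsewhere. These functions span the code $\mC_{j,k}(n,q)$. We abbreviate $\mC_{0,k}(n,q)$ to $\mC_k(n,q)$.
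\end{dfn}

A codeword is a \emph{combination of $m$ $k$-spaces} if it equals $\sum_{i=1}^m\alpha_i\kappa_i^{(j)}$ with distinct $\kappa_i$ and non-zero $\alpha_i$. The weight $\wt(c)$ is the size of the support $\supp(c)$. The minimum weight is the Gaussian coefficient $\gauss{k+1}{j+1}$ \cite{DGM,BI}, so we measure a codeword by
\[
 \omega(c):=\wt(c)\Big/\gauss{k+1}{j+1}.
\]
The question is how large $\omega(c)$ can be while still forcing $c$ to be a combination of roughly $\omega(c)$ $k$-spaces.

\subsection{The planar case}

For non-prime $q$, the best result known to us is due to Sz\H onyi and Weiner.

\begin{res}[{\cite[Theorem 4.3]{SW}}]\label{res:SW}
Let $q\geq32$, $h\geq2$ and $c\in\mC_1(2,q)$. Suppose that
\[
 \wt(c)<\begin{cases}\frac{(p-1)(p-4)(p^2+1)}{2p-1}&\text{if }h=2,\\
 (\lfloor\sqrt q\rfloor+1)(q+1-\lfloor\sqrt q\rfloor)&\text{if }h\geq3.\end{cases}
\]
Then $c$ is a combination of exactly $\lceil\omega(c)\rceil$ lines.
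\end{res}

Hermitian curves show that this is sharp for even $h\geq4$. For $h=2$ it falls short of the Hermitian curve by a factor of about two, and for odd $h$ there is no Hermitian curve to explain the bound. Prime planes behave differently: exceptional codewords occur from weight $3p-3$ onwards, and the classification has reached weight $5p-36$ \cite{ASW}.

\subsection{The general case}

Hyperplane codes were studied in \cite{PZ,ADSW,BD}. For all $j,k,n$ and large $q$, codewords with $\omega(c)$ up to about $3$ were classified in \cite{AD1}. Adriaensen and Denaux then carried Result~\ref{res:SW} over to all parameters.

\begin{res}[{\cite[Theorem 1.6]{AD2}}]\label{res:AD}
Let $q\geq32$, $h\geq2$ and $c\in\mC_{j,k}(n,q)$. Suppose that $\omega(c)\leq\frac12\sqrt q-\frac72$ if $h=2$, and $\omega(c)\leq\lfloor\sqrt q-\frac32\rfloor$ if $h\geq3$. Then $c$ is a combination of exactly $\lceil\omega(c)\rceil$ $k$-spaces.
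\end{res}

We know of no later improvement of either result.

\subsection{Outline and main result}

For $h\geq2$, let $r_0$ be the least prime divisor of $h$. Then $q_0:=q^{1/r_0}$ is the order of the largest proper subfield of $\F_q$. Define $\Delta_q$ as the largest of the numbers
\[
 \sqrt q-1,\qquad 18^{-r}q^{1-1/r}\quad(r=2,\dots,r_0),\qquad p^2-4p\quad(\text{only if }h=3).
\]

\begin{thm}\label{thm:main}
Let $c\in\mC_{j,k}(n,q)$.
\begin{enumerate}
\item Suppose that $q\geq64$ is not prime and $\omega(c)\leq\Delta_q$. Then $c$ is a combination of at most $\frac87\omega(c)$ $k$-spaces. If $j\geq1$ or $\omega(c)\leq\sqrt q-1$, it is a combination of exactly $\lceil\omega(c)\rceil$ $k$-spaces.
\item Suppose that $j\geq1$ and $\omega(c)\leq q/64$, where $q$ is any prime power. Then $c$ is a combination of exactly $\lceil\omega(c)\rceil$ $k$-spaces.
\end{enumerate}
\end{thm}

Part (1) strictly extends Result~\ref{res:AD} for every $q\geq64$. For odd $h$ it gives $\Delta_q\geq18^{-3}q^{2/3}$. In general, taking $L=\sqrt{\log_{18}q}$ and $r=\min\{r_0,\lceil L\rceil\}$ gives
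\[
 \Delta_q\geq18^{-2L-1}\,q/q_0=q^{1-o(1)}/q_0 .
\]
For $j=0$ and $q_0\geq3$, part (1) fails for a codeword with $\omega(c)\leq\frac{q-1}{q_0-1}$ (Proposition~\ref{prp:Fermat}). So $\Delta_q$ has the right exponent. It has the right order of magnitude when $r_0$ is bounded, and it is asymptotically sharp for $h=3$. For square $q$, the value $\sqrt q-1$ cannot be raised to $\sqrt q$. We do not know whether the factor $q^{o(1)}$ can be removed when $r_0$ is unbounded, and the constant $18$ has not been optimised.

For $j=0$, the count $\lceil\omega(c)\rceil$ has to be given up beyond $\sqrt q$: when $p=2$, a sum of $m$ lines with no three concurrent has weight $m(q+2-m)$. In the plane we also close the gap for $h=2$.

\begin{thm}\label{thm:square}
If $q\geq9$ is a square, then every $c\in\mC_1(2,q)$ with $\wt(c)\leq q\sqrt q$ is a combination of exactly $\lceil\omega(c)\rceil$ lines. This is false for weight $q\sqrt q+1$.
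\end{thm}

Section~\ref{sec:prel} collects the tools, including a lemma that places the support of a small planar codeword on curves with many rational points. Such curves are lines or are Frobenius nonclassical. Section~\ref{sec:curves} shows that the latter have large degree. Section~\ref{sec:points} treats $j=0$, first in the plane, then for $k=1$ and then for all $k$. Section~\ref{sec:jk} treats $j\geq1$. Two ingredients come from \cite{AD2}: lowering the weight by subtracting a subspace, and the passage from $j-1$ to $j$.

\section{Preliminaries}\label{sec:prel}

\subsection{Finite projective geometries}

Write $\theta_s=(q^{s+1}-1)/(q-1)$. Each point is given a fixed coordinate vector, so that forms can be evaluated at points.

\begin{lem}\label{lem:var}
Let $S$ be a point set in $\PG(n,q)$, let $\pi$ be a uniformly random $s$-space, and let $X=|S\cap\pi|$. Then $X$ has mean $\bar X=|S|\theta_s/\theta_n$ and variance at most $\bar X$.
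\end{lem}
\begin{proof}
Two distinct points both lie in $\pi$ with probability $\frac{\theta_s(\theta_s-1)}{\theta_n(\theta_n-1)}\leq(\theta_s/\theta_n)^2$.
\end{proof}

\subsection{Codes from projective geometries}

\begin{lem}\label{lem:private}
If $c\in\mC_k(n,q)$ is a combination of $m$ $k$-spaces, then each of them has at least $(q+2-m)q^{k-1}$ points lying in none of the others. In particular, $\wt(c)\geq m(q+2-m)q^{k-1}$.
\end{lem}
\begin{proof}
In a $k$-space, $m-1$ proper subspaces cover at most $(m-1)q^{k-1}+\theta_{k-2}$ points.
\end{proof}

Say that $c\in\mC_k(n,q)$ has a \emph{majority space} if it takes one and the same non-zero value on more than half of the points of some $k$-space.

\begin{lem}\label{lem:subtract}
Let $M\geq1$ be an integer and $W<M(q+2-M)q^{k-1}$. Suppose that every non-zero codeword of $\mC_k(n,q)$ of weight at most $W$ has a majority space. Then each of these codewords is a combination of fewer than $M$ $k$-spaces.
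\end{lem}
\begin{proof}
Subtracting the appropriate multiple of a majority space lowers the weight. By induction on the weight, the codeword is a combination of at most $M$ $k$-spaces, and Lemma~\ref{lem:private} excludes exactly $M$.
\end{proof}

For $j\geq1$ and a $(j-1)$-space $\iota$, let $\partial c(\iota)$ be the sum of $c(\lambda)$ over the $j$-spaces $\lambda\supset\iota$. The map $\partial$ is linear and sends $\kappa^{(j)}$ to $\kappa^{(j-1)}$.

\begin{res}[{\cite[Propositions 2.3 and 5.5, proof of Proposition 5.6]{AD2}}]\label{res:tools}
Let $c\in\mC_{j,k}(n,q)$.
\begin{enumerate}
\item If $c$ is a combination of $m\leq\sqrt{q^{j+1}}$ $k$-spaces, then $m=\lceil\omega(c)\rceil$.
\item If $j\geq1$, then $\omega(\partial c)\leq\omega(c)$, where $\omega(\partial c)$ is computed in $\mC_{j-1,k}(n,q)$.
\item If $j\geq1$, $q\geq8$, $c\neq0$ and $\partial c=0$, then $\omega(c)>q/2$.
\end{enumerate}
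\end{res}

\begin{lem}\label{lem:restrict}
Let $k\geq2$ and let $\pi$ be an $(n-k+1)$-space. For $c\in\mC_{1,k}(n,q)$ we have $(\partial c)|_\pi=\sum_{\ell\subset\pi}c(\ell)\ell^{(0)}$, where $\ell$ runs over lines. Hence every codeword of $\mC_k(n,q)$ restricts to a codeword of $\mC_1(n-k+1,q)$ on $\pi$.
\end{lem}
\begin{proof}
By linearity, take $c=\kappa^{(1)}$. The subspace $\kappa\cap\pi$ has positive dimension, so each of its points is on $1$ modulo $p$ of its lines.
\end{proof}

\subsection{Frobenius nonclassical curves}

An absolutely irreducible plane curve $f=0$ over $\F_q$, of degree at least $2$, is \emph{Frobenius nonclassical} if $f$ divides $\sum_iX_i^q\,\partial f/\partial X_i$. For non-prime $q$, let $\mu(q)$ be the least degree of such a curve.

\begin{res}\label{res:curves}
Consider an absolutely irreducible plane curve over $\F_q$ of degree $d\geq2$, with $N$ points in $\PG(2,q)$.
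\begin{enumerate}
\item \textnormal{\cite{SV}} If it is not Frobenius nonclassical, then $N\leq d(q+d-1)/2$.
\item \textnormal{\cite[Corollaries 1.4 and 3.2]{BH}} If it is Frobenius nonclassical, then $d\geq\sqrt q+1$ and $N\geq d(q+2-d)$, with equality in the latter for smooth curves.
\end{enumerate}
\end{res}

Part (1) is B\'ezout's theorem: the curves $f$ and $\sum_iX_i^q\,\partial f/\partial X_i$ meet with multiplicity at least $2$ at each rational point of $f$.

For $d=\frac{q-1}{q_0-1}$, the smooth Fermat curve $f=X_0^d+X_1^d+X_2^d$ satisfies $\sum_iX_i^q\,\partial f/\partial X_i=f^{q_0}$. Hence $\mu(q)\leq d<q$. This curve also limits Theorem~\ref{thm:main}.

\begin{prp}\label{prp:Fermat}
Let $q_0\geq3$ and $d=\frac{q-1}{q_0-1}$. There is a codeword $c\in\mC_k(n,q)$ of weight $d(q+2-d)q^{k-1}+\theta_{k-2}$ that is not a combination of fewer than $q+2-d$ $k$-spaces. It satisfies $\omega(c)\leq d$ and $\frac87\omega(c)<q+2-d$. If $q$ is a square, then $\omega(c)\leq\sqrt q$.
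\end{prp}
\begin{proof}
An $\F_p$-valued function on $\PG(k+1,q)$ that is a constant plus a form of degree $q-1$ belongs to $\mC_k(k+1,q)$ \cite{DGM}. Apply this to $c=1-f^{q_0-1}$, the indicator of the cone over the Fermat curve, and extend $c$ by zero to $\PG(n,q)$. Result~\ref{res:curves}(2) gives the weight. The estimates for $\omega(c)$ follow from this and $d\leq(q-1)/2$.

The cone contains no $k$-space. By Serre's bound for hypersurfaces \cite{Serre}, a $k$-space therefore meets it in at most $dq^{k-1}+\theta_{k-2}<(d+1)q^{k-1}$ points. Now apply Lemma~\ref{lem:private}.
\end{proof}

\subsection{A Cayley--Bacharach lemma}

A finitely supported function $w$ on the points of a projective space is \emph{$D$-balanced} if $\sum_Pw(P)F(P)=0$ for every form $F$ of degree $D$. If $g$ is a form of degree at most $D$, then $wg$ is $(D-\deg g)$-balanced. A form of degree $q-1$ sums to zero on every line of $\PG(n,q)$, so \emph{all codewords of $\mC_1(n,q)$ are $(q-1)$-balanced}.

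The next lemma is of a classical type; compare \cite{EP} and, for codes, \cite{Cou}. We prove the form that we need.

\begin{lem}\label{lem:CB}
Let $M\geq2$ and $3M\leq D+5$. Let $w\neq0$ be $D$-balanced on the plane over an algebraically closed field, with support $T$ of size less than $M(D+3-M)$. Let $f$ be a non-zero form of least degree $d$ that vanishes on $T$. Then $d<M$. Moreover, for each irreducible factor $f_i$ of $f$, of degree $d_i$, the set $T_i$ of points of $T$ where $f/f_i$ does not vanish has size at least $d_i(D+3-d)$.
\end{lem}
\begin{proof}
Minimality gives $\binom{d+1}2\leq|T|$. If $d\geq D+4-M$, the left side is at least $M(D+4-M)$, which is too large. So $d\leq D+3-M\leq D+1$.

By minimality $T_i$ is non-empty. It lies on the integral curve $\mX_i:f_i=0$, and it is the support of the $E$-balanced function $wf/f_i$, where $E=D-d+d_i$. Hence forms of degree $E$ do not induce all functions on $T_i$. These forms give all sections of $\mathcal O_{\mX_i}(E)$, so $H^1(\mX_i,\mathcal I(E))\neq0$, where $\mathcal I$ is the ideal sheaf of $T_i$ in $\mX_i$.

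Serre duality gives a non-zero map $\mathcal I(E)\to\mathcal O_{\mX_i}(d_i-3)$. Both sheaves are torsion-free of rank one, so this map is injective with cokernel of finite length. Comparing Euler characteristics yields $d_iE-|T_i|\leq d_i(d_i-3)$, that is, $|T_i|\geq d_i(D+3-d)$.

The form $f$ is squarefree and the sets $T_i$ are disjoint, so $|T|\geq d(D+3-d)$. This excludes $M\leq d\leq D+3-M$.
\end{proof}

\begin{crl}\label{crl:CB}
Let $M\geq2$ and $3M\leq D+5$. Let $w:\PG(n,q)\to\F_q$ be non-zero and $D$-balanced, with support $T$ of size less than $M(D+3-M)$. For every linear map $A:\F_q^{n+1}\to\F_q^3$, some non-zero form of degree $M-1$ over $\F_q$ vanishes at all $AP$ with $P\in T$. In particular, if $M=2$, then $T$ lies on a line.
\end{crl}
\begin{proof}
First let the entries of $A$ be indeterminates. The points $AP$ are then distinct and carry a $D$-balanced function. By Lemma~\ref{lem:CB}, the matrix of values of the monomials of degree $M-1$ at these points has dependent columns. This persists when $A$ is specialised. For the last claim, note that three independent points of $T$ could be mapped to a basis of $\F_q^3$.
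\end{proof}

\section{The degree of a Frobenius nonclassical curve}\label{sec:curves}

The bound $\mu(q)\geq\sqrt q+1$ is due to Hefez and Voloch \cite{HV} for smooth curves and to Borges and Homma \cite{BH} in general; see \cite{ADL} for hypersurfaces. Subfields are known to govern the special curves $y^m=f(x)$ \cite{BR}. We show that they govern the degree of an arbitrary Frobenius nonclassical curve.

\begin{thm}\label{thm:degree}
Let $h\geq2$ and let $r$ be an integer with $2\leq r\leq r_0$. Then
\[
 \mu(q)>18^{1-r}q^{1-1/r}.
\]
If $h=3$, then also $\mu(q)>p^2-3p$.
\end{thm}

The proof uses an auxiliary polynomial in several Frobenius powers of the coordinates, in the tradition of Stepanov's method. Polynomials of this shape also appear in Sziklai's recent work on blocking sets \cite{Sz}.

Throughout this section, $\mX:f(x,y)=0$ is a Frobenius nonclassical curve of degree $d=\mu(q)<q$, and $K$ is its function field over $\overline\F_q$. Interchanging $x$ and $y$ if necessary, we assume $f_y\neq0$. A prime denotes $d/dx$. Its kernel is $K^p$, and $x$ has degree $\nu$ over $K^\nu$ for every power $\nu$ of $p$.

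We begin with the standard description of the tangent line (cf.\ \cite{HV}). Being Frobenius nonclassical means that
\[
 y^q-y=(x^q-x)y'.
\]
Differentiating gives $y''=0$. Let $\nu=p^e\geq p$ be the largest divisor of $q$ with $y'\in K^\nu$. Write $y'=\eta^\nu$ and $\xi=y^{q/\nu}-x^{q/\nu}\eta$, so that $y=\xi^\nu+x\eta^\nu$. The polynomial
\[
 \phi(s)=f(s,\xi^\nu+s\eta^\nu)\in K^\nu[s]
\]
has the root $x$, and it is non-zero because $f$ has no linear factor. Therefore $\nu\leq d<q$. It follows that $0<e<h$, that $\eta'\neq0$, and that $\xi'=-x^{q/\nu}\eta'$.

Let $\delta$ be the derivation $z^\nu\mapsto(z')^\nu$ of $K^\nu$, acting on $K^\nu[s]$ through the coefficients. Then
\begin{equation}\label{eq:delta}
 \delta(\xi^\nu+s\eta^\nu)=(s-x^q)(\eta')^\nu,\qquad\delta(x^\nu)=1,\qquad\delta(y^\nu)=\eta^{\nu^2}.
\end{equation}

The \emph{height} of a projective point over $K$ is $H(z_0:z_1:z_2)=-\sum_v\min_iv(z_i)$, where $v$ runs over the normalised valuations of $K$. Taking $\nu$-th powers multiplies it by $\nu$, and $H(1:x:y)=d$. If the $z_i$ are polynomials over $\overline\F_q$ of degree at most $a$ in $(u_1,u_2)$ and at most $b$ in $(w_1,w_2)$, then
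\begin{equation}\label{eq:height}
 H(z_0:z_1:z_2)\leq aH(1:u_1:u_2)+bH(1:w_1:w_2).
\end{equation}
Put $d^*=H(1:\xi:\eta)$, and note that $d^*\geq\deg\eta$, the number of poles of $\eta$.

\begin{lem}\label{lem:class}
We have $\nu^2d^*>d(q-3d)$ and $d>q/(\nu+3)$.
\end{lem}
\begin{proof}
Write $\phi(s)=(s^\nu-x^\nu)\psi(s)$ with $\psi\in K^\nu[s]$. Applying $\delta$ and setting $s=x$ gives
\[
 \psi(x)=f_y(x,y)\,(x^q-x)(\eta')^\nu\neq0 .
\]
At an affine rational point with $f_y\neq0$, the functions $\eta$ and $\eta'$ are regular, so $\psi(x)$ vanishes there. By Result~\ref{res:curves}(2) and B\'ezout's theorem, there are at least $d(q+2-d)-d-d(d-1)=d(q+2-2d)$ such points.

On the other hand, $\psi(x)$ is the coefficient of $t^\nu$ in $f(x+t,y+t\eta^\nu)$. It is thus a polynomial of degree at most $d-\nu$ in $(x,y)$ and at most $\nu$ in $\eta^\nu$, and it has at most $d(d-\nu)+\nu^2\deg\eta$ poles. Hence $\nu^2\deg\eta>d(q-3d)$, which gives the first claim. The second follows since $\nu\deg\eta=\deg(f_x/f_y)<d^2$.
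\end{proof}

A bound of order $q/\nu$ can also be read off from \cite{SV} and \cite{BH}. It is too weak when $\nu>q_0$, and the next lemma handles that case. Say that $G\in\F_q[x_0,y_0,x_1,y_1]$ \emph{vanishes on $\mX$} if $G(x,y,x^\nu,y^\nu)=0$ in $K$.

\begin{lem}\label{lem:twoblock}
Suppose that $6d\leq q$. Let $G$ vanish on $\mX$, and have degree at most $\nu/3$ in $(x_0,y_0)$ and at most $q/(3\nu)$ in $(x_1,y_1)$. Then $G_{x_0}$ and $G_{y_0}$ both vanish on $\mX$ if and only if $G_{x_1}$ and $G_{y_1}$ both do.
\end{lem}
\begin{proof}
For a polynomial $F$ obeying the same degree bounds, put
\[
 \overline F=F(s,\xi^\nu+s\eta^\nu,x^\nu,y^\nu)\in K^\nu[s].
\]
Its degree in $s$ is less than $\nu$, so $F$ vanishes on $\mX$ if and only if $\overline F=0$. Apply $d/ds$ and $\delta$ to the identity $\overline G=0$. By \eqref{eq:delta},
\[
 \overline{G_{x_0}}+\eta^\nu\,\overline{G_{y_0}}=0,\qquad
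 (s-x^q)(\eta')^\nu\,\overline{G_{y_0}}+\overline{G_{x_1}}+\eta^{\nu^2}\,\overline{G_{y_1}}=0 .
\]
If $\overline{G_{x_1}}=\overline{G_{y_1}}=0$, these equations give $\overline{G_{y_0}}=\overline{G_{x_0}}=0$.

Conversely, let $\overline{G_{y_0}}=0$. Then $\overline{G_{x_1}}=-\eta^{\nu^2}\overline{G_{y_1}}$, so it suffices to show that $\overline{G_{y_1}}=0$. Suppose not, and choose $s_0\in\overline\F_q$ at which it is non-zero. As $\xi^{\nu^2}=y^\nu-x^\nu\eta^{\nu^2}$, we have
\[
 (1:\xi^{\nu^2}:\eta^{\nu^2})=\big(\overline{G_{y_1}}:x^\nu\overline{G_{x_1}}+y^\nu\overline{G_{y_1}}:-\overline{G_{x_1}}\big)\Big|_{s=s_0}.
\]
The entries on the right have degree at most $\nu/3$ in $(\xi^\nu,\eta^\nu)$ and at most $q/(3\nu)$ in $(x^\nu,y^\nu)$. By \eqref{eq:height}, $\nu^2d^*\leq\frac13\nu^2d^*+\frac13qd$. Thus $\nu^2d^*\leq\frac12qd\leq d(q-3d)$, contradicting Lemma~\ref{lem:class}.
\end{proof}

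\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $h=3$. Either $\nu=p$ and $d>p^3/(p+3)>p^2-3p$, or $\nu=p^2$ and $d\geq p^2$. This proves the last claim.

For the first claim, suppose that $d\leq18^{1-r}q^{1-1/r}$. Then $6d\leq q$.

\medskip\noindent\emph{Step 1: a space of polynomials.}
The order of $e$ in $\mathbb Z/h\mathbb Z$ is a divisor of $h$ greater than $1$, so it is at least $r$. Hence the residues $0,e,\dots,(r-1)e$ are distinct, and they cut the cycle $\mathbb Z/h\mathbb Z$ into $r$ arcs. Let $h_l$ be the length of the arc starting at $le$, and put $B_l=p^{h_l}$. Then $\prod_lB_l=q$. Choose $l_0$ with $B_{l_0}$ minimal, so that $Q:=q/B_{l_0}\geq q^{1-1/r}$.

Let $V$ be the space of polynomials over $\F_q$ in the pairs $(x_l,y_l)$, $0\leq l<r$, that have degree at most $(B_l-1)/3$ in each pair $(x_l,y_l)$ and do not involve the pair $(x_{l_0},y_{l_0})$. Then
\[
 \dim V=\prod_{l\neq l_0}\binom{\lfloor(B_l-1)/3\rfloor+2}{2}\geq\prod_{l\neq l_0}\frac{B_l^2}{18}=\frac{Q^2}{18^{r-1}}\geq dQ .
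\]
Call $g\in V$ \emph{null} if it vanishes at $(u^{\nu^l},v^{\nu^l})_{0\leq l<r}$ for every affine rational point $(u,v)$ of $\mX$.

For $0\leq i<r$, let $t_i(l)\in\{0,\dots,h-1\}$ be the residue of $(l-i)e$. Obtain $g^{\langle i\rangle}\in\F_q[x,y]$ from $g$ by substituting
\[
 (x_l,y_l)=\big(x^{p^{t_i(l)}},\,y^{p^{t_i(l)}}\big).
\]
Its degree is at most $\frac13\sum_l(B_l-1)p^{t_i(l)}$, and this sum telescopes to $\frac13(q-1)$.

Let $\mX_i$ be the curve obtained by raising the coefficients of $f$ to the power $\nu^i$. It is Frobenius nonclassical with the same $d$ and $\nu$. By construction, $g$ is null exactly when $g^{\langle i\rangle}$ vanishes at all affine rational points of $\mX_i$. There are at least $d(q+1-d)>d(q-1)/3$ of these. By B\'ezout's theorem, for each $i$,
\begin{equation}\label{eq:null}
 g\text{ is null}\iff g^{\langle i\rangle}\text{ vanishes identically on }\mX_i .
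\end{equation}

\medskip\noindent\emph{Step 2: a non-zero null polynomial exists.}
Choose $i$ such that arc $l_0$ ends at $ie$. The absent pair then corresponds to the last term of the telescoping sum, so $\deg g^{\langle i\rangle}\leq(Q-1)/3$ for all $g\in V$. Polynomials of this degree span a space of dimension at most $d(Q-1)/3+1<dQ$ in the function field of $\mX_i$. By \eqref{eq:null}, some non-zero $g\in V$ is null. Take one of least total degree.

\medskip\noindent\emph{Step 3: all its partial derivatives are null.}
Fix $0\leq i\leq r-2$. Define $G(X_0,Y_0,X_1,Y_1)$ from $g$ by substituting, with $t=t_i(l)$,
\[
 (x_l,y_l)=\begin{cases}\big(X_0^{p^t},Y_0^{p^t}\big)&\text{if }t<e,\\[2pt]
 \big(X_1^{p^{t-e}},Y_1^{p^{t-e}}\big)&\text{if }t\geq e.\end{cases}
\]
Then $G(x,y,x^\nu,y^\nu)=g^{\langle i\rangle}$. Since $t_i(i)=0$ and $t_i(i+1)=e$, telescoping bounds the two degrees of $G$ by $(\nu-1)/3$ and $(q/\nu-1)/3$.

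Every pair other than those with index $i$ or $i+1$ has been replaced by $p$-th powers. So the four partial derivatives of $G$ arise, by the same substitution, from those of $g$ with respect to $x_i,y_i,x_{i+1},y_{i+1}$. Apply Lemma~\ref{lem:twoblock} on $\mX_i$, together with \eqref{eq:null}. It shows that $g_{x_i}$ and $g_{y_i}$ are both null if and only if $g_{x_{i+1}}$ and $g_{y_{i+1}}$ are both null.

The derivatives for the pair $l_0$ are zero. Hence all partial derivatives of $g$ are null. They lie in $V$, so by minimality they are all zero. Thus $g=g_1^p$ with $g_1\in V$ null. Since $g$ is not constant, $g_1$ has smaller degree, a contradiction.
\end{proof}

\section{Codes of points and $k$-spaces}\label{sec:points}

In this section we prove the following, and deduce Theorem~\ref{thm:main}(1) for $j=0$.

\begin{thm}\label{thm:points}
Let $q\geq64$ be non-prime, and let $M$ be an integer with
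\begin{equation}\label{eq:M}
 2\leq M\leq\min\Big\{\mu(q),\ \frac qp+2,\ \frac{q+13}8\Big\}.
\end{equation}
Put $\tau=M(q+2-M)$. Every $c\in\mC_k(n,q)$ with $\wt(c)\leq(\tau-\sqrt{5\tau})q^{k-1}$ is a combination of fewer than $M$ $k$-spaces. For $k=1$ it suffices that $\wt(c)<\tau$.
\end{thm}

For square $q$ and $M=\sqrt q+1$, this reaches weight $q^k\sqrt q-O(q^{k-1/4})$, while the codeword of Proposition~\ref{prp:Fermat} has weight $q^k\sqrt q+\theta_{k-1}$.

\subsection{The case $n=2$}

\begin{prp}\label{prp:plane}
Let $q$ be non-prime and let $M$ be an integer with $2\leq M\leq\min\{\mu(q),\frac qp+2,\frac{q+4}3\}$. Every $c\in\mC_1(2,q)$ with $\wt(c)<M(q+2-M)$ is a combination of fewer than $M$ lines.
\end{prp}
\begin{proof}
Assume $c\neq0$ and apply Lemma~\ref{lem:CB} over $\overline\F_q$ with $D=q-1$. The support lies on a curve of degree $d<M$, so $3d\leq q+1$. A component of degree $d_i$ has at least
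\[
 d_i(q+2-d)>d_i(q+d_i-1)/2\geq d_i^2
\]
rational points. By B\'ezout's theorem it coincides with its conjugates, so it is defined over $\F_q$. If $d_i\geq2$, it is Frobenius nonclassical by Result~\ref{res:curves}(1), which is impossible as $d_i<\mu(q)$. So the components are rational lines $\ell_1,\dots,\ell_d$.

Let $g_i$ be the product of the linear forms of the lines other than $\ell_i$. Then $cg_i$ is $(q-d)$-balanced and supported on $\ell_i$. The $(q-d)$-balanced functions on a line form a space of dimension $d$, which is therefore the space of forms of degree $d-1$. So $cg_i$ agrees on $\ell_i$ with a form $u_i$ of degree $d-1$.

At each of the at least $q+2-d$ points of $T_i$, we have $u_i=\alpha g_i$ for some $\alpha\in\F_p^*$. If no $u_i-\alpha g_i$ vanishes identically on $\ell_i$, then $q+2-d\leq(p-1)(d-1)$, that is, $p(d-1)\geq q+1$. This contradicts $d\leq q/p+1$. Hence $c$ has a constant value $\alpha_i$ on the points of $\ell_i$ that lie on no other of the $d$ lines.

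The codeword $c'=c-\sum_i\alpha_i\ell_i^{(0)}$ is now supported on intersection points of the $\ell_i$. Let $P$ be such a point. The product of the $\ell_i$ not through $P$ vanishes at every other intersection point. Multiply it by a power of a linear form that is non-zero at $P$, to reach degree $q-1$. Since $c'$ is $(q-1)$-balanced, $c'(P)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
By Result~\ref{res:curves}(2) we may take $M=\sqrt q+1$, for which $M(q+2-M)=q\sqrt q+1$. Result~\ref{res:tools}(1) gives the exact number of lines, and Proposition~\ref{prp:Fermat} gives sharpness.
\end{proof}

\subsection{The case $k=1$}

We use projections, as in \cite{LSV,AD2}, and control the cancellation in the fibres with Corollary~\ref{crl:CB}.

\begin{proof}[Proof of Theorem~\ref{thm:points} for $k=1$]
Let $T=\supp(c)$ and $N=|T|$, with $0<N<\tau$. Then $N\geq q+1$, and $N<Mq<q^2/6$. By Lemma~\ref{lem:subtract}, it suffices to find a majority line.

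For a linear map $A:\F_q^{n+1}\to\F_q^3$, let $A_*c(R)$ be the sum of $c(P)$ over the points $P$ with $AP\neq0$ and $\langle AP\rangle=R$. This operation sends a line to a line or to zero, so $A_*c\in\mC_1(2,q)$. Clearly $\wt(A_*c)\leq N$.

If $A$ is uniformly random and $P\neq P'$, then $AP\in\langle AP'\rangle$ has probability at most $q^{-2}$. So we can fix $A$ such that at most $N^2/q^2<N/6$ points $P\in T$ satisfy this for some other $P'\in T$. Then $\wt(A_*c)>\frac56N$. By Proposition~\ref{prp:plane}, $A_*c$ is a combination of $u<M$ lines, and $u(q+1)>\frac56N$.

Let $f$ be a non-zero form over $\F_q$ of least degree with $f(AP)=0$ for all $P\in T$. It is squarefree, and $\deg f<M$ by Corollary~\ref{crl:CB}. Each of the $u$ lines $\ell$ contains at least $q+2-u>\deg f$ points of $\supp(A_*c)$, so it divides $f$. Put
\[
 g_\ell=f/\ell,\qquad T_\ell=\{P\in T:g_\ell(AP)\neq0\}.
\]
These $u$ sets are non-empty and disjoint. Choose $\ell$ with $|T_\ell|\leq N/u<\frac65(q+1)$.

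The function $P\mapsto c(P)g_\ell(AP)$ has support $T_\ell$ and is $D$-balanced with $D=q-1-\deg g_\ell\geq q+1-M$. Since $|T_\ell|<2(D+1)$, Corollary~\ref{crl:CB} shows that $T_\ell$ lies on a line $L$.

At least $q+3-M$ points $R\in\ell$ satisfy $g_\ell(R)\neq0$. At each of them, $A_*c(R)$ equals the coefficient $\alpha$ of $\ell$, and all points of $T$ above $R$ lie on $L$. So $A$ maps $L$ bijectively onto $\ell$, and $c=\alpha$ on at least $q+3-M>(q+1)/2$ points of $L$.
\end{proof}

\subsection{The case $k\geq2$}

The next proposition assembles a $k$-space from lines found in sections. It holds for prime $q$ as well, which will matter in Section~\ref{sec:jk}. Power sums along parallel classes are a familiar tool (see e.g.\ \cite{CSW}), and Step 3 is the self-correction argument from linearity testing \cite{BLR}.

\begin{prp}\label{prp:glue}
Let $q\geq64$, $k\geq2$ and $1\leq m\leq(q+5)/8$, and let $c\in\mC_k(n,q)$ be non-zero. Call an $(n-k+1)$-space $\pi$ \emph{good} if $c|_\pi$ is a combination of at most $m$ lines of $\pi$, and \emph{bad} otherwise. If
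\[
 \sum_{\pi\text{ bad}}\wt(c|_\pi)\leq\frac15\sum_\pi\wt(c|_\pi),
\]
then $c$ has a majority space.
\end{prp}
\begin{proof}
\emph{Step 1: a base point.}
Fix such a combination for each good $\pi$. Consider flags $P\in\lambda\subset\pi$ with $P\in\supp(c)$ and $\dim\lambda=n-k$. Call a flag \emph{regular} if $\pi$ is good, $P$ lies on exactly one line of the combination, and this line is not in $\lambda$.

In a uniformly random flag, $\pi$ is bad with probability at most $\frac15$. Given a good $\pi$ with $u$ lines, $P$ lies on two or more of them with probability at most $\binom u2/(u(q+2-u))\leq\frac1{14}$. A given line through $P$ lies in $\lambda$ with probability less than $1/q$. These bounds add up to less than $\frac13$. So we can fix $P$ and $\lambda$ such that more than two thirds of the spaces $\pi\supset\lambda$ give a regular flag. Put $\alpha=c(P)$.

Take affine coordinates $(x,y)\in\F_q^{n-k}\times\F_q^k$ in which $P$ is the origin and $\lambda$ is given by $y=0$. The spaces $\pi\supset\lambda$ are the spaces $\pi_v:y\in\F_qv$ with $v\neq0$. Let $R\subseteq\F_q^k$ consist of $0$ and all $v$ for which the flag is regular. Then $|R|>\frac23q^k$. For non-zero $v\in R$, write the line of the combination through $P$ as $\{(t\,b(v),tv):t\in\F_q\}$, and put $b(0)=0$. Both $R$ and $b$ respect multiplication by scalars.

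\medskip\noindent\emph{Step 2: $b$ preserves additive quadruples.}
For $g\in\F_q[x]$ of degree at most $q-2$, put
\[
 \sigma_g(y)=\sum_xc(x,y)g(x).
\]
A $k$-space whose affine part is a graph $x=\varphi(y)$ contributes a multiple of $g(\varphi(y))$ to this sum. Any other $k$-space contributes zero, because its fibres are empty or are disjoint unions of affine lines, on which $g$ sums to zero. So $\sigma_g$ is a polynomial of degree at most $q-2$. Let $\Lambda_g(v)$ be the coefficient of $t$ in $\sigma_g(tv)$. It is linear in $v$.

Let $v\in R$ be non-zero. The same reasoning inside $\pi_v$ gives $\sigma_g(tv)=\sum_i\alpha_ig(a_i+tb_i)$. Here the sum is over those lines of the combination that have the form $\{(a_i+tb_i,tv)\}$, and $\alpha_i$ are their coefficients. Both sides have degree less than $q$ in $t$, so they agree as polynomials. Hence
\[
 \Lambda_g(v)=\sum_i\alpha_i\,b_i\cdot\nabla g(a_i).
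\]
Exactly one $a_i$ is zero, and for that index $\alpha_i=\alpha$ and $b_i=b(v)$.

Now let $v_1+v_2=v_3+v_4$ with all terms in $R$. At most $4(m-1)$ non-zero points $a$ occur in the corresponding sums. For each of them choose a linear form $u_a$ with $u_a(a)=1$. For a coordinate $x_l$, take
\[
 g=x_l\prod_a(1-u_a(x))^2,\qquad\deg g\leq8m-7\leq q-2 .
\]
Its gradient vanishes at each $a$, and is the $l$-th unit vector at $0$. So $\Lambda_g(v_i)=\alpha\,b(v_i)_l$ for $i=1,\dots,4$. By linearity, $b(v_1)+b(v_2)=b(v_3)+b(v_4)$.

\medskip\noindent\emph{Step 3: $b$ extends to a linear map.}
For $v\in\F_q^k$, define $\tilde b(v)=b(z+v)-b(z)$ for any $z$ with $z,z+v\in R$. Such a $z$ exists, and by Step 2 the choice is irrelevant. Since $|R|>\frac23q^k$, for all $v,v'$ there is a $z$ with $z,z+v,z+v+v'\in R$. So $\tilde b$ is additive. It respects scalars and extends $b$.

Let $\kappa$ be the $k$-space with affine part $x=\tilde b(y)$. It contains more than $\frac23\theta_{k-1}$ lines through $P$ that come from regular flags. On each of them, $c=\alpha$ at no fewer than $q+1-m$ points besides $P$. Finally, $1+\frac23\theta_{k-1}(q+1-m)>\frac12\theta_k$.
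\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:points} for $k\geq2$]
Let $c\neq0$, let $\pi$ be a uniformly random $(n-k+1)$-space, and put $X=\wt(c|_\pi)$. Its mean satisfies $\bar X\leq\wt(c)/q^{k-1}\leq\tau-\sqrt{5\tau}$. Take $m=M-1$. By Lemma~\ref{lem:restrict} and the case $k=1$, every bad $\pi$ has $X\geq\tau$. The function $t/(t-\bar X)^2$ decreases for $t>\bar X$, so Lemma~\ref{lem:var} gives
\[
 \E[X\mathbf 1_{X\geq\tau}]\leq\frac{\tau}{(\tau-\bar X)^2}\,\E[(X-\bar X)^2]\leq\frac{\bar X}5 .
\]
Proposition~\ref{prp:glue} provides a majority space, and Lemma~\ref{lem:subtract} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1) for $j=0$]
Since $\theta_k<\frac{q^2}{q-1}q^{k-1}$, we need an integer $M$ satisfying \eqref{eq:M} and
\begin{equation}\label{eq:need}
 \Delta_q\,\frac{q^2}{q-1}\leq\tau-\sqrt{5\tau}.
\end{equation}
Condition \eqref{eq:M} implies $5\tau\leq q^2$, and $\frac{q^2}{q-1}<q+2$. So \eqref{eq:need} holds whenever $\Delta_q\leq M-M^2/q-1$. There are three cases.
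\begin{itemize}
\item If $\Delta_q=18^{-r}q^{1-1/r}$, take $M=\lceil18\Delta_q\rceil$. Theorem~\ref{thm:degree} and $M<\frac q{18p}+1$ give \eqref{eq:M}, and $M-M^2/q-1\geq M/3\geq\Delta_q$.
\item If $h=3$ and $\Delta_q=p^2-4p$, then $p\geq5$. Take $M=p^2-3p$. Theorem~\ref{thm:degree} gives \eqref{eq:M}, and $M-M^2/q-1=p^2-4p+5-9/p$.
\item If $\Delta_q=s-1$ with $s=\sqrt q$, take $M=\lceil s\rceil+1$. Result~\ref{res:curves}(2) and $q\geq64$ give \eqref{eq:M}. Now $\tau\geq s^3+1$ and $5(s^3+1)\leq(s^2-s+1)^2$, so
\[
 \tau-\sqrt{5\tau}\geq s^3-s^2+s>(s-1)\frac{q^2}{q-1}.
\]
\end{itemize}
Thus $c$ is a combination of $m\leq(q+5)/8$ $k$-spaces. Lemma~\ref{lem:private} gives $\wt(c)\geq m\frac{7q+11}8q^{k-1}\geq\frac78m\theta_k$, so $m\leq\frac87\omega(c)$.

Finally, suppose that $\omega(c)\leq s-1$. Then $\wt(c)<s(q+2-s)q^{k-1}$, so Lemma~\ref{lem:private} forces $m<s$. By Result~\ref{res:tools}(1), $m=\lceil\omega(c)\rceil$.
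\end{proof}

\section{Codes of $j$- and $k$-spaces}\label{sec:jk}

It remains to treat $j\geq1$. Part (2) of Theorem~\ref{thm:main} concerns only the zero codeword if $q<64$, so we assume $q\geq64$. The first lemma restates the induction step of \cite[Proposition 5.6]{AD2}.

\begin{lem}\label{lem:lift}
Let $j\geq1$ and $c\in\mC_{j,k}(n,q)$. If $\partial c$ is a combination of $m$ $k$-spaces and $\omega(c)+m\leq q/2$, then $c$ is a combination of $m$ $k$-spaces, and $m=\lceil\omega(c)\rceil$.
\end{lem}
\begin{proof}
Write $\partial c=\sum_i\alpha_i\kappa_i^{(j-1)}$ and put $c'=c-\sum_i\alpha_i\kappa_i^{(j)}$. Then $\partial c'=0$ and $\omega(c')\leq q/2$. Apply parts (3) and (1) of Result~\ref{res:tools}.
\end{proof}

For $j=1$, Lemma~\ref{lem:restrict} already presents each section of $\partial c$ as a combination of lines. So Proposition~\ref{prp:glue} applies with no input from the plane, and the subfields play no role.

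\begin{prp}\label{prp:lines}
Every $c\in\mC_{1,k}(n,q)$ with $\omega(c)\leq q/64$ is a combination of exactly $\lceil\omega(c)\rceil$ $k$-spaces.
\end{prp}
\begin{proof}
We use induction on $\wt(c)$. Let $c\neq0$. Then $\partial c\neq0$ by Result~\ref{res:tools}(3). Let $\pi$ be a uniformly random $(n-k+1)$-space, and let $Y$ be the number of lines of $\supp(c)$ in $\pi$. A given line lies in $\pi$ with probability at most $q^{-2(k-1)}$, so
\[
 \E[Y]\leq\frac q{64}\cdot\frac{\theta_k\theta_{k-1}}{(q+1)q^{2(k-1)}}<\frac q{64}\cdot\frac{q^3}{(q-1)^2(q+1)}<\frac{q+6}{64}.
\]
Put $m=\lfloor(q+5)/8\rfloor$. Markov's inequality gives $\Pr(Y>m)<\frac18$. By Lemma~\ref{lem:restrict}, $\pi$ is good for $\partial c$ whenever $Y\leq m$.

Let $X=\wt((\partial c)|_\pi)$. Since $\wt(\partial c)\geq\theta_k$, its mean is at least $\theta_k\theta_{n-k+1}/\theta_n\geq q+1$. By Lemma~\ref{lem:var} and the Cauchy--Schwarz inequality,
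\[
 \E[X\mathbf 1_{Y>m}]\leq\bar X/8+\sqrt{\bar X/8}\leq\bar X/5 .
\]
Proposition~\ref{prp:glue} now gives a $k$-space $\kappa$, a scalar $\alpha\neq0$ and a set $S\subseteq\kappa$ with $|S|>\theta_k/2$ on which $\partial c=\alpha$.

Choose a line $\ell$ uniformly in $\kappa\cap\pi$. By symmetry, $\ell$ is uniform among the lines of $\kappa$. The variable $Z=|\ell\cap S|$ has mean greater than $q/2$. Lemma~\ref{lem:var} and Chebyshev's inequality give
\[
 \Pr(Z\leq m)\leq\frac{q/2}{(q/2-m)^2}<\frac18 .
\]
If $Y\leq m<Z$, then some point of $\ell\cap S$ lies on no other line of $\supp(c)$ in $\pi$, and Lemma~\ref{lem:restrict} gives $c(\ell)=\alpha$. Hence $c=\alpha$ on more than three quarters of the lines of $\kappa$.

It follows that $c-\alpha\kappa^{(1)}$ has smaller weight than $c$. By induction, $c$ is a combination of at most $\lceil q/64\rceil+1\leq q$ $k$-spaces, and Result~\ref{res:tools}(1) gives the exact number.
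\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use induction on $j$. The base cases are $j=0$ for part (1), proved in Section~\ref{sec:points}, and $j=1$ for part (2), which is Proposition~\ref{prp:lines}. In the induction step, $\omega(\partial c)\leq\omega(c)$ by Result~\ref{res:tools}(2). So $\partial c$ is a combination of $m$ $k$-spaces, where $m\leq\frac87\omega(c)$ in part (1) and $m\leq\lceil q/64\rceil$ in part (2). By \eqref{eq:need}, $\Delta_q<M\leq(q+13)/8$. Hence $\omega(c)+m\leq q/2$ in both parts, and Lemma~\ref{lem:lift} applies.
\end{proof}

\begin{rmk}
The linear bound in part (2) has the right order for $\mC_{1,2}(3,q)$ with $q$ even. Let $c$ be the sum of the tangent planes of an elliptic quadric. Its support is the set of $(q+1)(q^2+1)$ tangent lines, so $\omega(c)<q+1$. Each plane contains only $q+1$ of these lines. In a combination of $m$ planes, each of the planes contains at least $q^2+q+2-m$ lines of the support. Hence $c$ requires at least $q^2+1$ planes.
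\end{rmk}

\begin{thebibliography}{99}\small
\bibitem{AD1} S. Adriaensen and L. Denaux, Small weight codewords of projective geometric codes, \emph{J. Combin. Theory Ser. A} 180 (2021), 105395.
\bibitem{AD2} S. Adriaensen and L. Denaux, Small weight codewords of projective geometric codes II, \emph{Des. Codes Cryptogr.} 92 (2024), 2451--2472. Numbering follows the arXiv version.
\bibitem{ADSW} S. Adriaensen, L. Denaux, L. Storme and Zs. Weiner, Small weight code words arising from the incidence of points and hyperplanes in $\PG(n,q)$, \emph{Des. Codes Cryptogr.} 88 (2020).
\bibitem{ASW} S. Adriaensen, T. Sz\H onyi and Zs. Weiner, Multisets with few special directions and small weight codewords in Desarguesian planes, arXiv:2411.19201.
\bibitem{ADL} S. Asgarli, L. Duan and K.-W. Lai, Frobenius nonclassical hypersurfaces, arXiv:2207.11981.
\bibitem{BI} B. Bagchi and S. P. Inamdar, Projective geometric codes, \emph{J. Combin. Theory Ser. A} 99 (2002).
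\bibitem{BD} D. Bartoli and L. Denaux, Minimal codewords arising from the incidence of points and hyperplanes in projective spaces, \emph{Adv. Math. Commun.} 17 (2023).
\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld, Self-testing/correcting with applications to numerical problems, \emph{J. Comput. System Sci.} 47 (1993).
\bibitem{BH} H. Borges and M. Homma, Points on singular Frobenius nonclassical curves, \emph{Bull. Braz. Math. Soc.} 48 (2017); arXiv:1511.00339.
\bibitem{BR} H. Borges and L. Reis, A complete classification of minimal value set polynomials, arXiv:2610.37877.
\bibitem{Cou} A. Couvreur, The dual minimum distance of arbitrary-dimensional algebraic-geometric codes, \emph{J. Algebra} 350 (2012).
\bibitem{CSW} B. Csajb\'ok, P. Sziklai and Zs. Weiner, Renitent lines, \emph{European J. Combin.} 114 (2023), 103792.
\bibitem{DGM} P. Delsarte, J.-M. Goethals and F. J. MacWilliams, On generalized Reed--Muller codes and their relatives, \emph{Inform. Control} 16 (1970).
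\bibitem{EP} Ph. Ellia and Ch. Peskine, Groupes de points de $\mathbf P^2$: caract\`ere et position uniforme, in \emph{Algebraic Geometry (L'Aquila, 1988)}, Lecture Notes in Math. 1417, Springer, 1990.
\bibitem{HV} A. Hefez and J. F. Voloch, Frobenius non classical curves, \emph{Arch. Math.} 54 (1990).
\bibitem{LSV} M. Lavrauw, L. Storme and G. Van de Voorde, On the code generated by the incidence matrix of points and $k$-spaces in $\PG(n,q)$ and its dual, \emph{Finite Fields Appl.} 14 (2008).
\bibitem{PZ} O. Polverino and F. Zullo, Codes arising from incidence matrices of points and hyperplanes in $\PG(n,q)$, \emph{J. Combin. Theory Ser. A} 158 (2018).
\bibitem{Serre} J.-P. Serre, Lettre \`a M. Tsfasman, \emph{Ast\'erisque} 198--200 (1991).
\bibitem{SV} K.-O. St\"ohr and J. F. Voloch, Weierstrass points and curves over finite fields, \emph{Proc. London Math. Soc.} 52 (1986).
\bibitem{Sz} P. Sziklai, The linearity conjecture, arXiv:2610.30503.
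\bibitem{SW} T. Sz\H onyi and Zs. Weiner, Stability of $k$ mod $p$ multisets and small weight codewords of the code generated by the lines of $\PG(2,q)$, \emph{J. Combin. Theory Ser. A} 157 (2018).
\end{thebibliography}

\end{document}
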